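\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\LIN}{\mathrm{LIN}}
\newcommand{\EAR}{\mathrm{EAR}}

\allowdisplaybreaks
\title{The revenue gap of linear posted pricing for a divisible item,\\ up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The simplest way to sell a divisible item is to post one price per unit. Caragiannis, Jiang, and Kerentzis studied how much revenue this can lose when $n$ agents have independent random concave valuations with regular marginals. They bounded the gap to the revenue of general pricing functions by $\bigO(\min\{\ln\kappa+\ln n,\kappa^2\})$, where $\kappa$ bounds the ratio of an agent's initial marginal to her value for the whole item. Their bound assumes that the agents are shortsighted. They conjectured that the right answer is $\Theta(\ln\kappa)$ and asked what happens when agents maximize utility. We prove the conjecture and answer the question. For both kinds of agents and any $n$, the gap is $\ln\kappa+\ln\ln\kappa+\bigO(1)$ as $\kappa$ grows. The upper bound holds against every deterministic truthful mechanism. We also show that the assumptions are needed. If only the initial marginals are regular, the gap for shortsighted agents is $(1+o(1))\kappa$. If the seller may offer lotteries, the gap is unbounded for every $\kappa>1$.
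\end{abstract}

\section{Introduction}
A seller who knows the distributions of the buyers' values for an indivisible item can maximize her revenue by running Myerson's auction~\cite{M81}. She can also post a single anonymous price. For independent regular distributions, this loses a factor of at most about $2.62$~\cite{AHNPY19,JLQTX19,JLTX20}. The worst-case ratio between the revenue of a complex mechanism and that of a simple one is called a {\em revenue gap}.

Resources such as bandwidth or computing time are sold in fractions, and the counterpart of an anonymous price is then a {\em linear price}: everybody pays the same amount per unit. Caragiannis, Jiang, and Kerentzis~\cite{CJK} introduced a Bayesian model for this problem. Each of $n$ agents draws a concave valuation function $v$ on $[0,1]$, and the marginal $v'(x)$ has a regular distribution at every point $x$. A parameter $\kappa$ bounds the ratio $v'(0)/v(1)$, called the {\em initial marginal over total value} (IMOTV). Their benchmark lets the seller offer each agent a personal non-linear pricing function. The agents are assumed to be {\em shortsighted}: they stop buying as soon as the marginal price exceeds the marginal value, even if buying more would pay off.

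The main theorem of~\cite{CJK} bounds the revenue gap by $\bigO(\ln\kappa+\ln n)$. That paper also gives an upper bound of $\bigO(\kappa^2)$ and a lower bound of $\Omega(\ln\kappa)$, and we know of no later improvement. Its authors conjecture that $\Theta(\ln\kappa)$ is the correct bound, and they ask whether the gap becomes significantly larger for utility-maximizing agents. We settle both problems.

\subsection{Our contribution and techniques}
Let $\rho=\rho(\kappa)$ be the unique number $\rho\geq 1$ with
\begin{align}\label{eq:rho}
\rho=1+\ln(\kappa\rho).
\end{align}
As $\kappa$ grows, $\rho=\ln\kappa+\ln\ln\kappa+1+o(1)$. An example of~\cite{CJK}, slightly modified, shows that the gap is at least $\rho$ under either behavior of the agents. We show that it is never larger than this by more than an additive constant.

First, we consider the ex-ante benchmark of~\cite{CJK} for shortsighted agents. The gap is exactly $\rho$ for one agent (Theorem~\ref{thm:single}), and it is {\em at most $\rho+9/4$ for any number of agents} (Theorem~\ref{thm:short}). This proves the conjecture. The proof is short. The IMOTV bound implies that no single marginal has monopoly revenue above $\kappa\rho$ times the revenue of the best linear price. Together with regularity, this lets us charge all the revenue to the area under the expected demand curve below a price of order $\kappa\rho$.

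Second, we remove the assumption of shortsightedness. Our main result is that {\em the gap is $\rho+\bigO(1)$ for utility-maximizing agents as well} (Theorem~\ref{thm:main}). The benchmark includes adaptive sequential pricing, all deterministic dominant-strategy mechanisms, and randomizations over them. A utility maximizer may overpay for an early part of the item in order to reach a later part, so the points of the item can no longer be treated separately. We still compare payments to the area under the demand curve. We show that the amount by which some valuations pay more than their area is essentially offset by area that other valuations leave unpaid. We have not tried to optimize the additive constant in this result, and our proof makes it very large.

Finally, we examine the assumptions. The $\bigO(\kappa^2)$ bound of~\cite{CJK} needs regularity only at the point $0$. We show that the correct bound under that weaker assumption is $(1+o(1))\kappa$ (Theorem~\ref{thm:initial}), so regularity at the other points cannot be dropped. Nor can the benchmark be enlarged to all truthful-in-expectation mechanisms: for every $\kappa>1$, a menu of lotteries can beat linear pricing by an arbitrary factor, even for one agent with regular marginals (Theorem~\ref{thm:lottery}).

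\subsection{Related work}
The comparison of simple and optimal mechanisms in Bayesian settings was put forward by Hartline and Roughgarden~\cite{HR09}. Alaei et al.~\cite{AHNPY19} analyzed anonymous pricing through the ex-ante relaxation (see also~\cite{A14}), and~\cite{CJK} extended that approach to a divisible item. The only consequence of regularity that we use is that a revenue curve lies above its inscribed triangles. This fact is central in~\cite{AHNPY19,CJK}. Feng and Jin~\cite{FJ24} study the distributions that have this property under the name {\em quasi-regular}, and trace the property to earlier work of Hartline and Roughgarden. All our upper bounds hold for this larger class.

For $k$ identical units and unit-demand agents with regular values, the gap of anonymous pricing is $\Theta(\ln k)$~\cite{HR09,JJLZ22}. Jin and Li~\cite{JL26} show that it becomes constant in large markets. As observed in~\cite{CJK}, agents with decreasing marginal values for $k$ units fit the divisible model with $\kappa=k$, which gave a bound of $\bigO(\ln k+\ln n)$. Theorem~\ref{thm:main} replaces this by $(1+o(1))\ln k$, against all deterministic truthful mechanisms. Other recent work on pricing divisible goods concerns welfare~\cite{OSS26} or budget-constrained buyers with known valuations~\cite{CIS26}.

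We borrow several further ideas. Balcan et al.~\cite{BBM08} analyze uniform prices by writing value as the area under a demand curve. Splitting values at a threshold is in the spirit of the core--tail decomposition of Li and Yao~\cite{LY13}. The two-sided truncation in Lemma~\ref{lem:key} is the device used by Stein and Weiss~\cite{SW69} to add functions of weak type. Our lottery construction adapts those of Briest et al.~\cite{BCKW15} and Hart and Nisan~\cite{HN19} to concave valuations with small IMOTV and regular marginals.

\subsection{Roadmap}
Section~\ref{sec:prelim} defines the model and the benchmarks and proves two basic lemmas. Section~\ref{sec:single} treats one agent and contains the lower bound. Sections~\ref{sec:short} and~\ref{sec:main} treat many shortsighted agents and many utility-maximizing agents, respectively. Lotteries are the subject of Section~\ref{sec:lottery}, and Section~\ref{sec:open} lists open problems.

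\section{Concepts, techniques, and notation}\label{sec:prelim}
A {\em valuation function} is a non-decreasing concave function $v:[0,1]\to\mathbb{R}_{\geq 0}$ with $v(0)=0$. We write $v'$ for its left derivative (its right derivative at $0$). For $\kappa\geq1$, the set $\calV_\kappa$ consists of the valuation functions with $v'(0)\leq\kappa\, v(1)$. In an {\em instance}, agents $i\in[n]$ draw valuations $v_i\in\calV_\kappa$ independently from known distributions. All functions are assumed to be measurable. We write $a_+=\max\{a,0\}$ and
\[
M=\kappa\rho,\qquad\text{so that}\qquad \rho=1+\ln M.
\]

The {\em demand} $D(v,t)$ at a price of $t>0$ per unit is the length of the interval $\{x:v'(x)\geq t\}$. Define
\[
S_{i,x}(t)=\Pr[v_i'(x)\geq t]\qquad\text{and}\qquad d_i(t)=\E[D(v_i,t)]=\int_0^1S_{i,x}(t)\ud x.
\]
By concavity, $S_{i,x}(t)$ is non-increasing in $x$. The revenue of the best linear price is
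\[
\LIN=\sup_{t>0}\ t\cdot\E\Big[\min\Big\{1,\sum_{i\in[n]}D(v_i,t)\Big\}\Big].
\]
The {\em revenue gap} with respect to a benchmark is the supremum, over instances with $0<\LIN<\infty$, of the ratio of the benchmark to $\LIN$. In proofs of upper bounds we rescale the valuations so that $\LIN=1$, and we call such an instance {\em normalized}.

\subsection{Regular and quasi-regular marginals}
Let $Y\geq0$ be a random variable with $S(t)=\Pr[Y\geq t]$. For $q\in(0,1]$, let $V(q)=\sup\{t:S(t)\geq q\}$, and note that $S(V(q))\geq q$. The distribution is {\em regular} if its revenue curve $qV(q)$ is concave. It is {\em quasi-regular} if $qV(q)/(1-q)$ is non-decreasing on $(0,1)$. Since revenue curves are non-negative, regular distributions are quasi-regular. An instance has (quasi-)regular marginals if $v_i'(x)$ is (quasi-)regular for all $i$ and $x$. The next lemma is the triangle bound mentioned above (cf.~\cite{AHNPY19,CJK,FJ24}).

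\begin{lemma}\label{lem:triangle}
For a quasi-regular distribution, if $0<t\leq u$ and $0\leq R\leq uS(u)$, then $S(t)\geq \frac{R}{R+t}$.
\end{lemma}

\begin{proof}
We may assume that $S(u)>0$ and $S(t)<1$. Let $q\in(S(t),1)$. Then $V(q)\leq t$, $V(S(u))\geq u$, and $S(u)<q$. Hence
\[
R\leq\frac{S(u)V(S(u))}{1-S(u)}\leq\frac{qV(q)}{1-q}\leq\frac{qt}{1-q}.
\]
Let $q$ decrease to $S(t)$ and rearrange.
\end{proof}

\subsection{Two benchmarks}\label{sec:benchmarks}
Let $V_{i,x}$ be the function $V$ of the marginal $v_i'(x)$. The first benchmark is the {\em ex-ante relaxation}
\[
\EAR=\sup\Big\{\sum_{i\in[n]}\int_0^1q_i(x)V_{i,x}(q_i(x))\ud x\ :\ q_i:[0,1]\to[0,1],\ \sum_{i\in[n]}\int_0^1q_i(x)\ud x\leq1\Big\},
\]
where the integrand is $0$ when $q_i(x)=0$. This is the objective of the mathematical program of~\cite{CJK}, except that we do not require $q_i$ to be monotone, which can only increase it. It bounds the revenue from shortsighted agents. Indeed, such an agent buys the point $x$ only if $v_i'(x)$ is at least the marginal price there. If she buys it with probability $q_i(x)$, that price is at most $V_{i,x}(q_i(x))$.

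For the second benchmark, a {\em pricing function} is a non-decreasing function $P:[0,1]\to[0,\infty]$ with $P(0)=0$. A purchase $X\in[0,1]$ is {\em admissible} for the valuation $v$ if $P(X)<\infty$ and
\begin{align}\label{eq:adm}
P(X)-P(z)\leq v(X)-v(z)\qquad\text{for all }z\in[0,X].
\end{align}
That is, the agent would not prefer to buy less. Every utility-maximizing purchase is admissible. So is the shortsighted purchase under an absolutely continuous pricing function.

A {\em pricing mechanism} offers each agent $i$ a pricing function $P_i$. This function is determined by a random variable $\omega_i$ that is independent of $v_i$, for example the other agents' valuations together with the seller's coins. Agent $i$ makes an admissible purchase $X_i$, determined by $v_i$ and $\omega_i$, and pays $P_i(X_i)$. The only supply constraint is $\sum_i\E[X_i]\leq1$.

This class contains adaptive sequential pricing, with the price set to $\infty$ beyond the remaining supply. It also contains every deterministic, dominant-strategy truthful, individually rational mechanism with non-negative payments, and hence every randomization over such mechanisms. To see this, fix the other agents' reports. Consider the pairs $(x,p)$ of a fraction and a payment that agent $i$ can obtain, together with $(0,0)$. Let $P_i(z)$ be the infimum of $p$ over the pairs with $x\geq z$. The truthful outcome $(X,\pi)$ satisfies $v_i(X)-\pi\geq v_i(z)-P_i(z)$ for every $z$. This gives both $\pi=P_i(X)$ and~(\ref{eq:adm}).

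\subsection{Consequences of the normalization}
Every $v\in\calV_\kappa$ and $t>0$ satisfy
\begin{align}\label{eq:imotv}
\int_0^tD(v,u)\ud u=\int_0^1\min\{v'(x),t\}\ud x\geq\frac{\min\{v'(0),t\}}{\kappa}.
\end{align}
Both integrals measure the same area. For the inequality, assume $v'(0)>0$ and integrate $\min\{v'(x),t\}\geq\frac{\min\{v'(0),t\}}{v'(0)}\,v'(x)$.

The next lemma does not need regularity. Parts (a) and (b) are close to lemmas of~\cite{CJK}. Part (c) is what removes the dependence on $n$.

\begin{lemma}\label{lem:basic}
In a normalized instance, the following hold for all $i\in[n]$ and $x\in[0,1]$.
\begin{enumerate}
\item[(a)] $d_i(t)\leq1/t$ and $x\cdot tS_{i,x}(t)\leq1$ for every $t>0$.
\item[(b)] $\sum_{j\in[n]}d_j(t)\leq\ln\frac{t}{t-1}\leq\frac1{t-1}$ for every $t>1$.
\item[(c)] $tS_{i,x}(t)\leq M$ for every $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $t\,d_i(t)\leq\LIN$ and $xS_{i,x}(t)\leq d_i(t)$.

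For (b), numbers $D_j\in[0,1]$ satisfy $\min\{1,\sum_jD_j\}\geq1-\prod_j(1-D_j)$. By independence,
\[
\frac1t\geq1-\prod_j(1-d_j(t))\geq1-\exp\Big(-\sum_jd_j(t)\Big).
\]

For (c), it suffices to consider $x=0$. Let $A$ be the event $v_i'(0)\geq t$ and let $R=t\Pr[A]$. We may assume $R>1$. By~(\ref{eq:imotv}) and (a),
\[
\frac R\kappa\leq\int_0^t\E[D(v_i,u)\one_A]\ud u\leq\int_0^t\min\Big\{\Pr[A],\frac1u\Big\}\ud u=1+\ln R.
\]
The function $R/(1+\ln R)$ is strictly increasing on $[1,\infty)$ and equals $\kappa$ at $R=M$. Hence $R\leq M$.
\end{proof}

\section{Warming up: the single-agent case}\label{sec:single}
For one agent, Lemma~\ref{lem:basic} already determines the gap with respect to $\EAR$.

\begin{theorem}\label{thm:single}
For every $\kappa\geq1$, every instance with one agent satisfies $\EAR\leq\rho\cdot\LIN$. Conversely, for every $\varepsilon>0$ there is an instance with one agent and regular marginals in which $\LIN\leq1+\varepsilon$, $\EAR\geq\rho$, and some pricing function earns $\rho$ whether the agent is shortsighted or maximizes utility.
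\end{theorem}

\begin{proof}
Normalize the instance. If $p=V_{1,x}(q)$, then $qp\leq pS_{1,x}(p)\leq\min\{M,1/x\}$ by Lemma~\ref{lem:basic}. Hence $\EAR\leq\int_0^1\min\{M,1/x\}\ud x=1+\ln M=\rho$.

For the converse we use the function $v^*(x)=\int_0^x\min\{M,1/z\}\ud z$, which is, up to scaling, the one in the lower bound of~\cite{CJK}. Its IMOTV is $M/\rho=\kappa$. Let the agent's valuation be $\xi v^*$, with $\xi$ uniform in $[1,1+\varepsilon]$. All marginals are uniformly distributed and hence regular. Since $D(\xi v^*,t)\leq\xi/t$, we have $\LIN\leq1+\varepsilon$. Under the pricing function $v^*$, the agent's utility is almost surely strictly increasing in the fraction she buys. So she buys the whole item and pays $v^*(1)=\rho$. Taking $q_1\equiv1$ gives $\EAR\geq\rho$.
\end{proof}

\section{The multi-agent case: shortsighted agents}\label{sec:short}
We now prove the conjecture of~\cite{CJK}.

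\begin{theorem}\label{thm:short}
For every $\kappa\geq1$ and any number of agents, every instance with quasi-regular marginals satisfies $\EAR\leq(\rho+9/4)\cdot\LIN$.
\end{theorem}

\begin{proof}
Normalize the instance. Let $\lambda=\frac{e}{e-1}$ and $T=(e-1)M+e\lambda$, so that $M+T=e(M+\lambda)$. We claim that for all $i$, $x$, and $q\in(0,1]$,
\begin{align}\label{eq:pointwise}
qV_{i,x}(q)\leq\lambda q+\int_\lambda^TS_{i,x}(t)\ud t.
\end{align}
Let $p=V_{i,x}(q)$ and $R=qp$. If $p\leq T$, then~(\ref{eq:pointwise}) holds because $S_{i,x}(t)\geq q$ for $t\leq p$. Suppose that $p>T$. We have $R\leq pS_{i,x}(p)\leq M$ by Lemma~\ref{lem:basic}(c). So Lemma~\ref{lem:triangle} gives
\[
\int_\lambda^TS_{i,x}(t)\ud t\geq\int_\lambda^T\frac{R}{R+t}\ud t=R\ln\frac{R+T}{R+\lambda}\geq R\ln\frac{M+T}{M+\lambda}=R.
\]
This proves the claim.

Apply~(\ref{eq:pointwise}) with $q=q_i(x)$, integrate over $x$, and sum over $i$. By the supply constraint and Lemma~\ref{lem:basic}(b),
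\[
\EAR\leq\lambda+\int_\lambda^T\ln\frac t{t-1}\ud t=\lambda+G(T)-G(\lambda),
\]
where $G(t)=t\ln t-(t-1)\ln(t-1)$. Here $G(\lambda)=\lambda-\ln(e-1)$. By concavity of the logarithm, $G(T)=\int_{T-1}^T(1+\ln u)\ud u\leq1+\ln(T-1/2)$. Using $1+\ln M=\rho$, we obtain
\begin{align}\label{eq:finer}
\EAR\leq\rho+2\ln(e-1)+\ln\Big(1+\frac{e\lambda-1/2}{(e-1)M}\Big).
\end{align}
Finally, $2\ln(e-1)<1.083$, and since $M\geq1$ the last term is at most $\ln3.212<1.167$.
\end{proof}

\subsection{Regularity at the initial point only}
The $\bigO(\kappa^2)$ bound of~\cite{CJK} assumes only that the initial marginals $v_i'(0)$ are regular. Under this assumption the gap is exponentially larger than in Theorem~\ref{thm:short}, and we determine it asymptotically.

\begin{theorem}\label{thm:initial}
If the initial marginals are quasi-regular, then
\[
\EAR\leq\Big(\big(\sqrt\kappa+\sqrt{\ln(3M)}\big)^2+2\Big)\cdot\LIN=(1+o(1))\,\kappa\cdot\LIN.
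\]
Conversely, for every $\kappa\geq1$ and $\varepsilon>0$ there is an instance with regular initial marginals in which both $\EAR$ and the revenue of a pricing mechanism are at least $(\kappa-\varepsilon)\cdot\LIN$.
\end{theorem}

\begin{proof}
Normalize the instance. For a real $k>1$, let $T=(3M)^k$ and $r_i=\sup_{u\geq T}uS_{i,0}(u)$, so that $r_i\leq M$. If $V_{i,x}(q)\leq T$, then $qV_{i,x}(q)\leq2q+\int_2^TS_{i,x}(t)\ud t$. Otherwise $qV_{i,x}(q)\leq r_i$, because $S_{i,x}\leq S_{i,0}$. By Lemma~\ref{lem:basic}(b),
\[
\EAR\leq2+\ln T+\sum_ir_i.
\]
By~(\ref{eq:imotv}), $\kappa\int_2^TD(v_i,t)\ud t\geq(\min\{v_i'(0),T\}-2\kappa)_+$. Taking expectations and using Lemma~\ref{lem:triangle},
\[
\kappa\int_2^Td_i(t)\ud t\geq\int_{2\kappa}^TS_{i,0}(t)\ud t\geq r_i\ln\frac{r_i+T}{r_i+2\kappa}\geq r_i\,(k-1)\ln(3M).
\]
The left-hand sides add up to at most $\kappa\ln T=\kappa k\ln(3M)$, so $\sum_ir_i\leq\kappa k/(k-1)$. The choice $k=1+\sqrt{\kappa/\ln(3M)}$ gives the upper bound.

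For the converse, fix $L\geq2$. Each of $n$ agents draws a number $a_i$ with $\Pr[a_i\geq t]=\min\{1,\frac1{nt}\}$. This distribution has a constant revenue curve and is regular. Let $v_i(x)=a_ix$ if $a_i\in[L^i,L^{i+1})$, and $v_i(x)=a_i\min\{x,1/\kappa\}$ otherwise. These intervals are disjoint and the $a_i$ are identically distributed. Therefore $\sum_id_i(t)\leq\frac1{\kappa t}+\frac1{nt}$, and $\LIN\leq\frac1\kappa+\frac1n$.

Now approach the agents in turn and ask agent $i$ for $L^i$ per unit. With probability at least $1-1/L$, no earlier agent has bought anything. Independently, agent $i$ demands the whole item with probability $\frac{1-1/L}{nL^i}$. The revenue is thus at least $(1-1/L)^2$. The same holds for $\EAR$, by taking $q_i\equiv\frac{1-1/L}{nL^i}$. Let $n$ and $L$ tend to infinity.
\end{proof}

\section{The multi-agent case: utility-maximizing agents}\label{sec:main}
We come to our main result. By Theorem~\ref{thm:single}, it is tight up to the value of the constant.

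\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $\kappa\geq1$ and any number of agents with quasi-regular marginals, every pricing mechanism has expected revenue at most $(\rho+C)\cdot\LIN$.
\end{theorem}

Since $\calV_\kappa$ grows with $\kappa$, it suffices to prove the theorem when $\kappa$ exceeds an absolute constant $\kappa_0$. Below, ``for large $\kappa$'' marks inequalities that involve only $\rho$ and numerical constants and that hold once $\kappa_0$ is large enough. We normalize the instance and set
\[
\gamma=3\cdot10^6,\qquad T=\gamma M.
\]
The theorem reduces to a statement about one agent.

\begin{lemma}\label{lem:agent}
There is an absolute constant $C'$ such that, for large $\kappa$, every agent $i$, pricing function $P$, and admissible purchase $X=X(v_i)$ satisfy
\[
\Big(1-\frac1\rho\Big)\E[P(X)]\leq2\,\E[X]+\int_2^Td_i(t)\ud t+C'\,Td_i(T).
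\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditioning on $\omega_i$ does not change the distribution of $v_i$. So we can apply Lemma~\ref{lem:agent} for each value of $\omega_i$, take expectations, and sum over $i$. By the supply constraint and Lemma~\ref{lem:basic}(b),
\[
\Big(1-\frac1\rho\Big)\sum_i\E[P_i(X_i)]\leq2+\ln(T-1)+\frac{C'T}{T-1}\leq\rho+1+\ln\gamma+2C'.
\]
Dividing by $1-1/\rho$ gives a bound of $\rho+\bigO(1)$.
\end{proof}

The rest of the section proves Lemma~\ref{lem:agent}. We drop the index $i$ and write $f=v'$ and $\pi=P(X)$. We may assume that $P$ is bounded: replacing $P$ by $\min\{P,N\}$ preserves~(\ref{eq:adm}), and we can let $N\to\infty$ at the end. We record that
\begin{align}\label{eq:tail}
uS_z(u)\leq2TS_z(T)\qquad\text{for all }z\in[0,1]\text{ and }u\geq T.
\end{align}
This is Lemma~\ref{lem:triangle} with $t=T$ and $R=uS_z(u)\leq M\leq T$.

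\subsection{Allowance, slack, and excess}
For $y\in[0,1]$, define the random variables
\[
c(y)=\int_y^1\big(\min\{f(z),T\}-2\big)_+\ud z\qquad\text{and}\qquad b=2X+c(0).
\]
We call $b$ the {\em allowance} of the valuation. For every event $B$,
\begin{align}\label{eq:c}
\E[c(y)\one_B]=\int_y^1\int_2^T\Pr[f(z)\geq t,\ B]\ud t\ud z.
\end{align}
In particular, $\E[b]=2\,\E[X]+\int_2^Td(t)\ud t$. Define the {\em slack} $\sigma=\E[(b-\pi)_+]$ and the {\em excess} $\Delta=\E[(\pi-b)_+]$. Since $\E[\pi]=\E[b]+\Delta-\sigma$, Lemma~\ref{lem:agent} is equivalent to
\begin{align}\label{eq:goal}
\Delta\leq\sigma+\E[\pi]/\rho+C'\,Td(T).
\end{align}

Call a valuation {\em steep} if $f(0)\geq T$. We have
\begin{align}
b&\geq\int_0^X\min\{f(z),T\}\ud z+c(X)&&\text{for every valuation},\label{eq:b1}\\
b&\geq\pi+c(X)&&\text{if the valuation is not steep},\label{eq:b2}\\
b&\geq\gamma\rho-2&&\text{if the valuation is steep}.\label{eq:b3}
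\end{align}
Inequality~(\ref{eq:b1}) is immediate from the definition. Inequality~(\ref{eq:b2}) follows from it, because $\pi\leq v(X)$ by~(\ref{eq:adm}) with $z=0$. Inequality~(\ref{eq:b3}) follows from~(\ref{eq:imotv}). Thus only steep valuations that pay more than $\gamma\rho-2$ contribute to the excess.

To study high payments, define for $K>0$
\[
y_K=\sup\{z:P(z)\leq K\},\qquad\beta(K)=\E\big[\pi\one_{\{\pi>K\}}\big],\qquad Z(K)=\beta(K)+\sigma.
\]
Let $A_K$ be the event that $\pi>K$ or the valuation is steep. Let $\bar A_K$ be its complement and let $q_K=\Pr[A_K]$.

\begin{lemma}\label{lem:Z}
For $0<K\leq576\rho$, we have $Kq_K\leq Z(K)$, $\ \E[c(y_K)\one_{\bar A_K}]\leq\sigma$, and $\E[c(y_K)]\leq2Z(K)$.
\end{lemma}

\begin{proof}
Let $\zeta=\pi\one_{\{\pi>K\}}+(b-\pi)_+$, so that $\E[\zeta]=Z(K)$. If $\pi>K$, then $\zeta=\max\{\pi,b\}$. If $\pi\leq K$ and the valuation is steep, then $b\geq2K$ by~(\ref{eq:b3}), and so $\zeta\geq b/2$. Hence, on $A_K$, we have $\zeta\geq K$ and $\zeta\geq b/2\geq c(y_K)/2$. On $\bar A_K$ we have $X\leq y_K$, and~(\ref{eq:b2}) gives $\zeta=b-\pi\geq c(y_K)$. The three claims follow by taking expectations.
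\end{proof}

The plan is as follows. We first bound the part of the payment that comes from marginals above a threshold. We use this bound to show that $Z(576\rho)$ is at most a constant multiple of the slack, up to a negligible term. We then use it again to show that the excess is only a small fraction of $Z(576\rho)$, up to $\bigO(Td(T))$.

\subsection{Payments that come from high marginals}
The next lemma is the only place where we need the full strength of~(\ref{eq:adm}). Let
\[
\ell(z)=3+\log_2\max\{1,Tz\}.
\]

\begin{lemma}\label{lem:key}
Let $K,\tau>0$ and $\eta\in(0,1]$, and let $r(z)=\sup_{u\geq\tau}u\Pr[f(z)\geq u,\ \pi>K]$. Then
\[
\E\Big[\Big(\pi-K-\int_0^X\min\{f(z),\tau\}\ud z\Big)_+\Big]\leq8\eta\,\beta(K)+\frac{r(0)}T\ln\frac1\eta+2\int_{y_K}^1r(z)\ln\frac{\ell(z)^2}\eta\ud z.
\]
\end{lemma}

\begin{proof}
We cut $[y_K,1]$ in two ways. The first is by position. Let $z_0=y_K$ and $z_j=y_K+2^{j-1}/T$ for $j\geq1$. For each $j$ with $z_j\leq1$, let
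\[
J_j=[z_j,z_{j+1}]\cap[0,1]\qquad\text{and}\qquad H_j=f(z_j)\one_{\{f(z_j)\geq\tau\}}.
\]
Since $f$ is non-increasing, $f(z)\leq\min\{f(z),\tau\}+H_j$ for $z\in J_j$. Also,
\begin{align}\label{eq:weak}
u\Pr[H_j\geq u,\ \pi>K]\leq r(z_j)\qquad\text{for all }u>0,
\end{align}
because for $u<\tau$ the event is the same as for $u=\tau$.

The second way is by price. Let $x_k=y_{2^kK}$ for $k\geq0$, and let $L_k=[x_{k-1},x_k]$ for $k\geq1$. Set $Y_{kj}=|L_k\cap J_j|\cdot H_j$. We claim that every valuation satisfies
\begin{align}\label{eq:claim}
\Big(\pi-K-\int_0^X\min\{f(z),\tau\}\ud z\Big)_+\leq\sum_{k\geq1}\sum_j\min\{Y_{kj},2^kK\}\,\one_{\{\pi>2^{k-1}K\}}.
\end{align}
This is trivial if $\pi\leq K$. Otherwise, let $h\geq1$ satisfy $2^{h-1}K<\pi\leq2^hK$. As $P$ is non-decreasing, $x_{h-1}\leq X\leq x_h$. Let $m$ be the largest $k\in\{1,\dots,h\}$ such that $Y_{kj}\geq2^kK$ for some $j$, and let $m=0$ if there is no such $k$. If $m=h$, the right-hand side of~(\ref{eq:claim}) is at least $2^hK\geq\pi$. If $m<h$, then $x_m\leq X$. Apply~(\ref{eq:adm}) with $z$ increasing to $x_m$, or with $z=0$ if $x_m=0$. This gives
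\[
\pi\leq2^mK+\int_{x_m}^Xf(z)\ud z\leq2^mK+\int_0^X\min\{f(z),\tau\}\ud z+\sum_{m<k\leq h}\sum_jY_{kj}.
\]
By the choice of $m$, each $Y_{kj}$ in the last sum equals $\min\{Y_{kj},2^kK\}$. The term $2^mK$ equals $K$ if $m=0$, and equals $\min\{Y_{mj},2^mK\}$ for some $j$ if $m\geq1$. This proves~(\ref{eq:claim}).

Let $\epsilon_j=\eta/(j+1)^2$. With $a=2^kK$, we have $\min\{Y_{kj},a\}\leq\epsilon_ja+\int_{\epsilon_ja}^a\one_{\{Y_{kj}\geq u\}}\ud u$. By~(\ref{eq:weak}), the term $(k,j)$ in~(\ref{eq:claim}) therefore has expectation at most
\[
\epsilon_j\,2^kK\Pr[\pi>2^{k-1}K]+|L_k\cap J_j|\,r(z_j)\ln\frac1{\epsilon_j}.
\]
We have $\sum_{k\geq1}2^kK\one_{\{\pi>2^{k-1}K\}}\leq4\pi\one_{\{\pi>K\}}$ and $\sum_j\epsilon_j\leq2\eta$. So the first parts add up to at most $8\eta\beta(K)$. The second parts add up to at most
\[
\sum_j|J_j|\,r(z_j)\ln\frac{(j+1)^2}\eta.
\]
The function $r$ is non-increasing, so the term $j=0$ is at most $\frac{r(0)}T\ln\frac1\eta$. For $j\geq1$ we have $|J_j|\leq2|J_{j-1}|$, and every $z\in J_{j-1}$ satisfies $r(z)\geq r(z_j)$ and $\ell(z)\geq j+1$. So the term $j$ is at most $2\int_{J_{j-1}}r(z)\ln(\ell(z)^2/\eta)\ud z$. Summing over $j$ proves the lemma.
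\end{proof}

For large $\kappa$ we have $\ell(z)\leq3+\log_2T\leq2\rho$, and hence
\begin{align}\label{eq:ell}
\ln\big(\rho\,\ell(z)^2\big)\leq4\ln\rho\qquad\text{for all }z\in[0,1].
\end{align}
A first application of Lemma~\ref{lem:key} gives a rough bound on the excess.

\begin{lemma}\label{lem:rough}
For large $\kappa$, we have $\E[\pi]\leq2\rho$ and $\Delta\leq18\ln\rho$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} with $K=1$, $\tau=T$, and $\eta=1/\rho$. By~(\ref{eq:tail}) and Lemma~\ref{lem:basic}, $r(0)\leq M\leq T$ and $\int_0^1r(z)\ud z\leq2Td(T)\leq2$. Using~(\ref{eq:b1}) and~(\ref{eq:ell}), we get
\[
\Delta\leq1+8\,\E[\pi]/\rho+17\ln\rho.
\]
Also, $\E[b]\leq2+\ln T=\rho+1+\ln\gamma$ by Lemma~\ref{lem:basic}(a). Since $\E[\pi]\leq\E[b]+\Delta$ and $\E[\pi]$ is finite, we obtain $\E[\pi]\leq2\rho$ for large $\kappa$. Then $\Delta\leq17+17\ln\rho\leq18\ln\rho$.
\end{proof}

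\subsection{High payments force slack}
Only valuations that pay more than $K$ buy anything beyond $y_K$, and for our choices of $K$ these valuations are rare. By quasi-regularity, their high marginals on $[y_K,1]$ come with many more valuations that have moderate marginals there. Those valuations do not buy this part of the item, which creates slack. The next lemma makes this precise.

\begin{lemma}\label{lem:step}
Let $\rho\leq K\leq576\rho$, and let $\Lambda$ satisfy $1<\Lambda\leq\rho^{1/4}$ and $4q_K\Lambda\leq1$. Then, for large $\kappa$,
\[
Z(4K)\leq\frac{Z(K)}{\sqrt\rho}+\Big(1+\frac{64\ln\rho}{\ln\Lambda}\Big)\sigma.
\]
\end{lemma}

\begin{proof}
Write $q=q_K$. If $q=0$, then $Z(4K)=\sigma$, so assume $q>0$. Apply Lemma~\ref{lem:key} with $\tau=K$ and $\eta=1/\rho$. We have $\int_0^X\min\{f(z),K\}\ud z\leq K$ and $\pi\one_{\{\pi>4K\}}\leq2(\pi-2K)_+$. With~(\ref{eq:ell}), this gives
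\begin{align}\label{eq:beta4}
\beta(4K)\leq\frac{16\beta(K)}\rho+\frac{2r(0)}T\ln\rho+16\ln\rho\int_{y_K}^1r(z)\ud z.
\end{align}

To bound $r$, fix $z\in[0,1]$ and $u\geq K$, and let $R=u\Pr[f(z)\geq u,\ \pi>K]$. Then $R\leq qu$ and $R\leq uS_z(u)$. Moreover, $R\leq2qT$. For $u\leq T$ this follows from $R\leq qu$, and for $u>T$ it follows from~(\ref{eq:tail}) and $S_z(T)\leq S_0(T)\leq q$. In particular, $r(0)\leq2qT$.

Suppose that $R>8\rho^{1/4}q$. Let $t_1=R/(4q)$ and $t_0=t_1/\Lambda$. Then $t_1\leq\min\{u,T\}$, and the assumptions on $\Lambda$ give $t_0\geq\max\{2,R\}$. For $t\in[t_0,t_1]$, Lemma~\ref{lem:triangle} yields
\[
\Pr[f(z)\geq t,\ \bar A_K]\geq S_z(t)-q\geq\frac R{2t}-\frac R{4t}=\frac R{4t}.
\]
Hence $g(z):=\int_2^T\Pr[f(z)\geq t,\ \bar A_K]\ud t\geq\frac R4\ln\Lambda$. Taking the supremum over $u$, we conclude that in all cases
\[
r(z)\leq8\rho^{1/4}q+\frac{4g(z)}{\ln\Lambda}.
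\]
By~(\ref{eq:c}) and Lemma~\ref{lem:Z}, $\int_{y_K}^1g(z)\ud z\leq\sigma$ and $q\leq Z(K)/\rho$. Substituting in~(\ref{eq:beta4}),
\[
\beta(4K)\leq\frac{16+4\ln\rho+128\rho^{1/4}\ln\rho}\rho\,Z(K)+\frac{64\ln\rho}{\ln\Lambda}\,\sigma.
\]
For large $\kappa$, the coefficient of $Z(K)$ is at most $1/\sqrt\rho$. Adding $\sigma$ to both sides completes the proof.
\end{proof}

We apply this lemma twice. The first application shows that high payments are very rare, which allows a large $\Lambda$ in the second.

\begin{lemma}\label{lem:slack}
For large $\kappa$, if $\sigma\leq18\ln\rho$, then $Z(576\rho)\leq258\sigma+\E[\pi]/\rho$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rough}, $Z(36\rho)\leq\E[\pi]+\sigma\leq3\rho$. So $q_{36\rho}\leq1/12$ by Lemma~\ref{lem:Z}. Lemma~\ref{lem:step} with $K=36\rho$ and $\Lambda=3$ gives, for large $\kappa$,
\[
Z(144\rho)\leq\frac{\E[\pi]+\sigma}{\sqrt\rho}+65\sigma\ln\rho\leq4\sqrt\rho.
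\]
By Lemma~\ref{lem:Z} again, $q_{144\rho}\leq1/(36\sqrt\rho)$. So we may apply Lemma~\ref{lem:step} with $K=144\rho$ and $\Lambda=\rho^{1/4}$. For large $\kappa$, it gives
\[
Z(576\rho)\leq\frac{Z(144\rho)}{\sqrt\rho}+257\sigma\leq\frac{\E[\pi]}\rho+\Big(\frac1\rho+\frac{65\ln\rho}{\sqrt\rho}+257\Big)\sigma\leq\frac{\E[\pi]}\rho+258\sigma.\qedhere
\]
\end{proof}

\subsection{The excess is small}
It remains to compare the excess with $Z(576\rho)$.

\begin{lemma}\label{lem:excess}
There is an absolute constant $C'$ such that, for large $\kappa$,
\[
\Delta\leq\frac{18}{5000}\,Z(576\rho)+C'\,Td(T).
\]
\end{lemma}

\begin{proof}
Let $K=576\rho$, $\eta=1/5000$, and $Z=Z(K)$. If $\pi>b$, then~(\ref{eq:b2}) and~(\ref{eq:b3}) show that $\pi>\gamma\rho-2\geq K/\eta$. Together with~(\ref{eq:b1}), this implies
\[
(\pi-b)_+\leq\eta\,\pi\one_{\{\pi>K\}}+\Big(\pi-K-\int_0^X\min\{f(z),T\}\ud z\Big)_+.
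\]
Lemma~\ref{lem:key} with $\tau=T$ now gives
\begin{align}\label{eq:Delta}
\Delta\leq9\eta Z+\frac{r(0)}T\ln\frac1\eta+2\int_{y_K}^1r(z)\ln\frac{\ell(z)^2}\eta\ud z.
\end{align}
By~(\ref{eq:tail}), $r(z)\leq2TS_z(T)$. Hence $\int_0^1r(z)\ud z\leq2Td(T)$. Also, $r(0)/T\leq2q_K\leq2Z/K$ by Lemma~\ref{lem:Z}, so the second term of~(\ref{eq:Delta}) is at most $\eta Z$ for large $\kappa$.

For the third term, note that $\ln\ell(z)$ grows only like $\ln\ln(Tz)$. So there is an absolute constant $C_1$ such that, for all $z\in(0,1]$,
\[
\ln\frac{\ell(z)^2}\eta\leq C_1+\eta\Big(\ln\frac{Tz}2\Big)_+.
\]
By Lemma~\ref{lem:basic}(a), $r(z)\leq1/z$. For $2/z\leq t\leq T$, Lemma~\ref{lem:triangle} therefore gives $S_z(t)\geq\frac{r(z)}{r(z)+t}\geq\frac{r(z)}{2t}$. Integrating over $t$ and then over $z$, and using~(\ref{eq:c}) and Lemma~\ref{lem:Z}, we obtain
\[
\int_{y_K}^1r(z)\Big(\ln\frac{Tz}2\Big)_+\ud z\leq2\int_{y_K}^1\int_2^TS_z(t)\ud t\ud z=2\,\E[c(y_K)]\leq4Z.
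\]
So the third term of~(\ref{eq:Delta}) is at most $4C_1Td(T)+8\eta Z$. The lemma follows with $C'=4C_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agent}]
We verify~(\ref{eq:goal}). If $\sigma>18\ln\rho$, then $\Delta\leq\sigma$ by Lemma~\ref{lem:rough}. Otherwise, Lemmas~\ref{lem:slack} and~\ref{lem:excess} give
\[
\Delta\leq\frac{18}{5000}\Big(258\sigma+\frac{\E[\pi]}\rho\Big)+C'\,Td(T)\leq\sigma+\frac{\E[\pi]}\rho+C'\,Td(T).\qedhere
\]
\end{proof}

\section{Lotteries: an unbounded gap}\label{sec:lottery}
In a pricing mechanism, an agent knows which fraction she will receive when she chooses. We now show that Theorem~\ref{thm:main} fails completely if the seller can instead sell {\em lotteries} over fractions, of which the agent picks at most one to maximize her expected utility. As in~\cite{BCKW15,HN19}, we place valuations of different shapes at different scales and design one lottery for each shape. The additional work is to keep the marginals regular and the IMOTV close to $1$.

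\begin{theorem}\label{thm:lottery}
For every $\kappa>1$, there are instances with one agent and regular marginals in which $\LIN\leq2$ and a finite menu of lotteries earns arbitrarily high expected revenue.
\end{theorem}

\begin{proof}
Let $\delta=\min\{1,\sqrt\kappa-1\}$ and let $N$ be a positive integer. List the $N^3$ pairs in
\[
\Big\{\frac1{N^2},\frac2{N^2},\dots,1\Big\}\times\Big\{\frac1N,\frac2N,\dots,1\Big\}
\]
as $(s_k,\theta_k)$, $k=1,\dots,N^3$, in order of non-decreasing $s_k$. Then
\begin{align}\label{eq:sep}
s_k-s_j+(\theta_k-\theta_j)^2\geq1/N^2\qquad\text{for all }j<k.
\end{align}

\paragraph{The instance.}
Let $\xi_k=\frac{1+\delta}{1+\delta\theta_k}\in[1,1+\delta]$. Let $I_k=(4^{-k}/2,4^{-k}]$, and let $U_k$ be uniform on $I_k$. We define a random pair $(w_1,w_2)$. For each $k$, it equals $(\xi_kU_k,U_k)$ with probability $|I_k|/2=4^{-k}/4$; we call this case {\em class $k$}. With the same probability it equals $(U_k,\xi_kU_k)$. These cases contribute the same density
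\[
\varphi=\frac12\sum_k\Big(\one_{I_k}+\frac1{\xi_k}\one_{\xi_kI_k}\Big)
\]
to both coordinates. The sets $I_k\cup\xi_kI_k\subseteq(4^{-k}/2,\,2\cdot4^{-k}]$ are pairwise disjoint, so $\varphi\leq1$. With the remaining probability, let $w_1=w_2$ be distributed according to the remaining density $1-\varphi$ on $(0,1]$. Then both $w_1$ and $w_2$ are uniform on $(0,1]$.

The agent's marginal is $a_1=(1+\delta)/w_1$ on $[0,1/2]$ and $a_2=1/w_2$ on $(1/2,1]$. We always have $1\leq a_1/a_2\leq(1+\delta)^2\leq\kappa$, so the valuation is in $\calV_\kappa$. The revenue curves of $a_1$ and $a_2$ are the constants $1+\delta$ and $1$. Hence all marginals are regular and $\LIN\leq1+\delta\leq2$. In class $k$, we have $a_1=(1+\delta\theta_k)a_2$ and $a_2\geq4^k$.

\paragraph{The menu.}
Lottery $j$ costs $p_j=4^j\delta/(16N^2)$ and allocates $0$, $1/2$, or $1$. It allocates at least $1/2$ with probability $g_j$ and the whole item with probability $h_j$, where
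\[
g_j=\frac12+\frac{\theta_j}4\in\Big[\frac12,1\Big]\qquad\text{and}\qquad h_j=\frac38-\frac{\theta_j}4+\frac\delta8(s_j-\theta_j^2)\in\Big[0,\frac12\Big].
\]
Its expected value to an agent in class $k$ is
\[
\frac{a_1g_j+a_2h_j}2=\frac{a_2}2\Big(\frac78+\frac{\delta\theta_k}2+\frac\delta8\big(\theta_k^2+s_j-(\theta_k-\theta_j)^2\big)\Big).
\]
By~(\ref{eq:sep}), she values lottery $k$ above any lottery $j<k$ by at least $a_2\delta/(16N^2)\geq p_k>p_k-p_j$. Her value for lottery $k$ is also at least $a_2/4>p_k$. So she strictly prefers lottery $k$ to every cheaper lottery and to buying nothing, and she pays at least $p_k$. The expected revenue is at least
\[
\sum_{k=1}^{N^3}\frac{4^{-k}}4\,p_k=\frac{\delta N}{64},
\]
which is unbounded in $N$.
\end{proof}

\section{Extensions and open problems}\label{sec:open}
For agents with regular marginals, the revenue gap of linear pricing is $\rho(\kappa)+\bigO(1)$. The number of agents and the choice between shortsighted and utility-maximizing behavior affect only the additive constant. We have not determined that constant. For the ex-ante relaxation, Theorem~\ref{thm:single} and inequality~(\ref{eq:finer}) place it between $0$ and $2\ln(e-1)+o(1)\approx1.08$ as $\kappa$ grows. For utility maximizers our constant is far larger, and we do not know whether the two worst-case gaps differ at all for large $\kappa$. It would also be interesting to find the exact gap for small $\kappa>1$. Finally, Theorem~\ref{thm:lottery} lets the agent buy only one lottery. Does a logarithmic bound hold for many agents if they may buy several, as in the buy-many model of~\cite{BCKW15}?

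\end{document}
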